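\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\diam}{\operatorname{diam}}

\title{Incomplete invasion and limit shapes for tumor growth with nutrients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the long-time behavior of an incompressible tumor that grows by consuming a diffusing nutrient, whose initial concentration $c_0$ is uniformly positive. The volume of such a tumor tends to infinity, but we prove that it need not invade the whole space. In every dimension $d\geq2$ there is a nonempty open set of nutrients with $c_0<1$ for which \emph{every} tumor misses a set of positive density forever. The condition $c_0\geq1$ guarantees complete invasion, and no smaller lower bound does. We also study limit shapes when $\sup c_0<1$. For constant nutrient, a tumor that eventually contains the ball of radius $t^\beta$, for some $\beta>1/4$, converges at the scale $\sqrt t$ to a member of an explicit family of possibly degenerate ellipsoids. For an open and dense set of nutrients, no tumor contains these balls for all large $t$. The main tool is an estimate showing that the time integral of the pressure is subharmonic up to an almost linear error, whatever the geometry of the tumor.
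\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper concerns the behavior as $t\to\infty$ of the system
\begin{equation*}\tag{TG}\label{TG}
\left\{\begin{array}{l}
\partial_t\rho-\Delta p=c\rho,\qquad 0\leq\rho\leq1,\quad p\geq0,\quad p(1-\rho)=0,\\[2pt]
\partial_tc-\Delta c=-c\rho
\end{array}\right.
\end{equation*}
in $\R^d\times(0,\infty)$, $d\geq2$. Here $\rho$ is the density of tumor cells, $p$ is the pressure that enforces $\rho\leq1$, and $c$ is the nutrient. If $\rho$ starts as the characteristic function of a set $\Omega_0$, then at time $t$ it is that of a larger set $\Omega_t$. This patch moves by the Hele-Shaw law: $-\Delta p=c$ in $\Omega_t$, and $\partial\Omega_t$ has normal velocity $|\nabla p|$.

Models of this type were studied in \cite{PQV14,MRS14,DP21}, and much of their interest comes from the branched patterns that they produce in simulations \cite{Kit97,MRS14}. For related models with a quasi-static nutrient, linear instability of fronts is proved in \cite{FTXZ23}, and nonplanar traveling waves are constructed in \cite{FHLZ25}. When the nutrient does not diffuse, there is a comparison principle, and Jacobs, Kim and Tong \cite{JKT23} used it to describe the long-time behavior. With diffusion that principle is lost. The free boundary of \eqref{TG} is now well understood on bounded time intervals, through the work of Collins, Jacobs and Kim \cite{CJK25} and of Collins, Kim and Munoz \cite{CKM26}. At large times, the only general result that we know of is the volume bound
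\begin{equation}\label{eq:volume}
|\Omega_t|\geq C^{-1}t^{d/2}\qquad\text{for large $t$, whenever }\inf c(\cdot,0)>0,
\end{equation}
from \cite[Prop.~8.2]{CKM26}. Two questions are left open in \cite[\S1, \S8.1, \S9]{CKM26}. Is the eventual tumor region $\Omega_\infty:=\bigcup_t\Omega_t$ all of $\R^d$, as it is for the classical injection problem? And what is the limit shape of $\Omega_t$?

We obtain the following answers, in terms of $c_0:=c(\cdot,0)$.
\begin{enumerate}[label=(\alph*)]
\item {\it Incomplete invasion:} the answer to the first question is no. For an open set of uniformly positive nutrients, every bounded initial patch leaves a set of positive density uninvaded forever; see Theorem~\ref{thm:gaps}.
\item {\it The threshold:} a lower bound $c_0\geq\theta$ guarantees $\Omega_\infty=\R^d$ if and only if $\theta\geq1$; see Theorem~\ref{thm:threshold}.
\item {\it Limit shapes:} for constant $c_0<1$, the only possible limit shapes surrounding the initial patch are ellipsoids. After an arbitrarily small change of $c_0$ there is no such limit shape, and at all large times every tumor has gaps at all scales between $t^{1/4+o(1)}$ and $t^{1/2}$; see Theorems~\ref{thm:scales} and~\ref{thm:shape}.
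\end{enumerate}

\subsection{Setting and standing assumptions}

We always assume that
\begin{gather*}
\rho(\cdot,0)=\rho_0=\chi_{\Omega_0},\quad\text{with $\Omega_0$ bounded, open and of finite perimeter, and }0\in\Omega_0;\tag{A1}\label{A1}\\
c_0\in W^{2,\infty}(\R^d),\qquad \inf c_0>0.\tag{A2}\label{A2}
\end{gather*}
Then \eqref{TG} has a unique solution (Lemma~\ref{lem:basic}). As in \cite{CJK25,CKM26}, we represent the patch by an open set. For $t>0$ we put
\[
w(x,t):=\int_0^tp(x,s)\,ds,\qquad\Omega_t:=\{w(\cdot,t)>0\},\qquad\rin(t):=\sup\{r:B_r\subset\Omega_t\}.
\]
In \eqref{TG}, one unit of nutrient produces one unit of tumor volume. Most of our results concern the regime below saturation, where the nutrient initially present in a region does not suffice to fill it:
\begin{equation*}\tag{Sub}\label{Sub}
\bar c:=\sup c_0<1 .
\end{equation*}

The last hypothesis measures the anisotropy of $c_0$ at infinity. Let
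\[
\Gamma(x):=\gamma_d\,\frac{x_1x_2}{|x|^{d+2}},\qquad\text{with $\gamma_d>0$ such that }\int_{\Sph}\Gamma_+=\int_{\Sph}\Gamma_-=1 .
\]
For $q>0$ we consider the condition that, for some $A<\infty$,
\begin{equation*}\tag{Q$_q$}\label{Q}
\int_{B_R\setminus B_r}c_0\,\Gamma\,dx\geq q\log\frac Rr-A\qquad\text{for all }1\leq r<R .
\end{equation*}
Translating $c_0$ only changes $A$, so the requirement $0\in\Omega_0$ is no restriction. Changing $c_0$ by $\e$ in $L^\infty$ changes $q$ by at most $2\e$. The basic example is a mollification of the function
\begin{equation}\label{eq:example}
b\,\chi_{\{x_1x_2>0\}}+a\,\chi_{\{x_1x_2<0\}},\qquad 0<a<b<1,
\end{equation}
which satisfies \eqref{A2}, \eqref{Sub} and \eqref{Q} with $q=b-a$.

\subsection{Main results}

\begin{thm}[Permanent gaps]\label{thm:gaps}
For each $d\geq2$ there is $q_d\in(0,1)$, with $q_2=4/5$, such that the following holds. Assume \eqref{A1}, \eqref{A2}, \eqref{Sub}, and \eqref{Q} with $q>q_d$. Then
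\[
\liminf_{R\to\infty}\frac{|B_R\setminus\Omega_\infty|}{|B_R|}>0,
\qquad\text{and}\qquad
\int_0^\infty(p+c)(x,t)\,dt\leq C(1+|x|^2)\quad\text{in }\R^d .
\]
\end{thm}

The second conclusion says that the gaps are starved of both nutrient and pressure. The initial patch is arbitrary. The theorem also shows that more nutrient can produce a smaller tumor region. In the plane, with $c_0\equiv0.05$, a disk invades everything (Remark~\ref{rem:radial}). If the nutrient is raised to $0.9$ in two opposite quadrants, then no tumor does.

Nutrients arbitrarily close to the constant $1$ can also leave gaps, and this determines the threshold.

\begin{thm}[The threshold for complete invasion]\label{thm:threshold}
Assume \eqref{A1} and \eqref{A2}.
\begin{enumerate}[label=(\roman*)]
\item If $c_0\geq1$, then $\Omega_\infty=\R^d$.
\item Let $0<\theta<1<\Theta$. There are a smooth nutrient with $\theta\leq c_0\leq\Theta$ and a ball $B$ such that, whenever $\Omega_0\supset B$,
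\[
\lim_{R\to\infty}\frac{|\Omega_\infty\cap RD|}{|RD|}=\theta\qquad\text{for every ball }D\subset\R^d .
\]
\end{enumerate}
\end{thm}

In (ii), the tumor and its complement are thus finely mixed in every direction. Our next result shows that below saturation any anisotropy, however weak, creates gaps that reach far inside the diffusive scale $\sqrt t$.

\begin{thm}[Gaps at all intermediate scales]\label{thm:scales}
Assume \eqref{A1}, \eqref{A2}, \eqref{Sub}, and \eqref{Q} with some $q>0$. There are $\delta>0$ and $t_0$ such that
\[
\delta\leq\frac{|\Omega_t\cap B_R|}{|B_R|}\leq1-\delta
\qquad\text{whenever }t\geq t_0\text{ and }t^{1/4}(\log t)^{d+2}\leq R\leq t^{1/2}.
\]
\end{thm}

The exponent $1/4$ also appears in the following rigidity theorem. For $b\in[0,\infty)^d\setminus\{0\}$ let $E_b:=\{x:\sum_ib_ix_i^2\leq1\}$. This is an ellipsoid, or a cylinder over one.

\begin{thm}[Limit shapes]\label{thm:shape}
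Assume \eqref{A1}, \eqref{A2} and \eqref{Sub}, and suppose that
\begin{equation}\label{eq:bulky}
\liminf_{t\to\infty}\frac{\log\rin(t)}{\log t}>\frac14 .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item The integrals $\int_{B_R\setminus B_1}c_0\Gamma\,dx$ remain bounded as $R\to\infty$.
\item If $c_0\equiv\theta$ is constant then, after a rotation, $\chi_{\Omega_t/\sqrt t}\to\chi_{E_b}$ in $L^1_{\rm loc}(\R^d)$ as $t\to\infty$, for some $b$ satisfying
\begin{equation}\label{eq:ham}
\frac14\int_0^\infty e^{-s/4}\prod_{i=1}^d(1+b_is)^{-1/2}\,ds=\theta .
\end{equation}
\end{enumerate}
\end{thm}

If suitable dilates of $\Omega_t$ converge, together with their boundaries, to a bounded domain containing the origin, then $\diam\Omega_t/\rin(t)$ stays bounded. By \eqref{eq:volume}, this implies \eqref{eq:bulky}. Hence for constant $c_0<1$ every such limit shape is an ellipsoid, and for most nutrients there is none.

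\begin{cor}[Generic absence of a limit shape]\label{cor:generic}
Among the nutrients satisfying \eqref{A2} and \eqref{Sub} there is a set, open and dense for the $W^{2,\infty}$ norm, on which every initial patch as in \eqref{A1} satisfies
\[
\limsup_{t\to\infty}\ t^{-\kappa}\,\frac{\diam\Omega_t}{\rin(t)}=\infty\qquad\text{for every }\kappa<\tfrac14 .
\]
\end{cor}

The results below saturation all rest on the following bounds, which require no information about the shape of the tumor.

\begin{thm}[Global bounds below saturation]\label{thm:pressure}
Assume \eqref{A1}, \eqref{A2} and \eqref{Sub}. Then for $t\geq2$,
\[
\Omega_t\subset B_{Ct}\qquad\text{and}\qquad\sup_{x\in\R^d}\int_{B_1(x)}w(y,t)\,dy\leq C\sqrt t\,(\log t)^{d+2}.
\]
\end{thm}

Our examples of incomplete invasion have nonconstant $c_0$. We do not decide whether $\Omega_\infty\neq\R^d$ can occur for a constant $c_0<1$, nor which of the nonspherical sets $E_b$ are attained.

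\subsection{Main ideas}

Adding the two equations of \eqref{TG} and integrating in time removes the reaction term. The function $W:=\int_0^t(p+c)\,ds$ satisfies
\[
W\geq0,\qquad\Delta W=\rho-\rho_0+c-c_0 .
\]
A nonnegative function with bounded Laplacian grows at most quadratically. On the other hand, a source that correlates with $\Gamma$ at every scale generates a term $x_1x_2\log|x|$. This resonance is familiar from potential theory and from the unstable obstacle problem \cite{KM96,ASW10}. Here it forces $\rho$ to have the same quadrupole moment as $c_0$ at all scales between $W(0,t)^{1/2}$ and $\sqrt t$, and a solid tumor has zero quadrupole moment. The difficulty is to bound $W(0,t)$, that is, to show that the pressure does not push cells into the gaps.

We do this in three steps. First, an exponentially weighted time average of $\bar cp+c$ is subharmonic in $\Omega_t\setminus\overline{\Omega_0}$ when the decay rate is $1-\bar c$. Hence $w$ has bounded increments. Second, $w$ can be large only deep inside the tumor, where the nutrient is quickly exhausted. This bounds a mollified version of $\int_0^tw\,c\rho\,ds$ by a power of a logarithm. Third, that integral controls the Dirichlet energy of an auxiliary obstacle problem in any ball. It follows that in a ball of radius $r$, the function $w$ is within $r^{1+o(1)}$ of a subharmonic function vanishing outside the tumor (Proposition~\ref{prop:subharmonic}). No regularity of $\partial\Omega_t$ is used.

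When $q$ is close to $1$, the quadrupole balance confines the tumor approximately to the cone $\{x_1x_2>0\}$. Subharmonic functions supported near this cone decay faster than linearly toward the origin. This decay beats the error $r^{1+o(1)}$, and $W(0,t)$ stays bounded.

Since the pressure is negligible at the diffusive scale, \eqref{TG} behaves there like the supercooled Stefan problem. For Theorem~\ref{thm:shape} we borrow from that setting the transform $\int_t^\infty c\,ds$, which leads to a parabolic obstacle problem \cite{CKK24,EKM25}. The self-similar ellipsoids are due to Ham \cite{Ham59}. Part (ii) of the theorem is a counterpart of the result of Howison \cite{How86} and DiBenedetto and Friedman \cite{DF86} that only ellipsoidal Hele-Shaw bubbles can grow to fill the space.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains basic facts about \eqref{TG}, and Section~\ref{sec:pressure} proves the pressure estimates. Theorem~\ref{thm:scales} is proved in Section~\ref{sec:balance}, Theorem~\ref{thm:gaps} in Section~\ref{sec:gaps}, and Theorem~\ref{thm:shape} in Section~\ref{sec:shape}. Section~\ref{sec:threshold}, which uses only Section~\ref{sec:prelim}, proves Theorem~\ref{thm:threshold}. Appendix~\ref{app} constructs the self-similar profiles.

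\section{Preliminaries}\label{sec:prelim}

Constants $C$ may depend on $d$, $\Omega_0$ and $c_0$, but never on points, times or radii. We write $\bar c=\sup c_0$ whether or not \eqref{Sub} holds, and set
\[
N(x,t):=\int_0^tc(x,s)\,ds,\qquad\eta(x,t):=\int_0^t(c\rho)(x,s)\,ds,\qquad W:=w+N .
\]
These functions and $w$ are nonnegative and nondecreasing in $t$.

\begin{lem}[Basic properties]\label{lem:basic}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{TG} has a unique distributional solution such that, on bounded time intervals, $\rho\in C_tL^1_x$ has compact support, $p\in L^2_tH^1_x$, and $c$ is bounded. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\rho(\cdot,t)=\chi_{\Omega_t}$ a.e., and $\Omega_0\subset\Omega_t\subset B_{R_0e^{\bar ct/d}}$ if $\Omega_0\subset B_{R_0}$;
\item $w$ and $c$ are continuous, $0<c\leq\bar c$, and $c(t)=e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}(c\rho)(s)\,ds$;
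\item for every $t\geq0$,
\begin{equation}\label{eq:main}
\Delta w=\rho-\rho_0-\eta,\qquad\Delta N=c-c_0+\eta,\qquad\Delta W=\rho-\rho_0+c-c_0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $\nabla c_0\in L^1$, then \cite[Thm.~2.2]{JKT23} and \cite[\S2]{CJK25} provide a solution with $\rho\in\{0,1\}$ nondecreasing in time and $p(\Delta p+c)=0$. Comparison with an expanding ball \cite[proof of Lem.~3.4]{CKM26} gives the support bound, and a bound on $p$ that depends only on $d,\bar c,R_0,t$. Integration in time gives \eqref{eq:main}, and (ii) follows from linear theory.

In general, take data $c_0^j$ that equal $c_0$ in $B_j$, are constant outside $B_{j+1}$, and lie between $\inf c_0$ and $\bar c$. Fix a bounded time interval, and a ball $B$ containing all the corresponding patches. Kato's inequality and the first identity in \eqref{eq:main} give $\|\rho^i-\rho^j\|_{L^1}\leq\|\eta^i-\eta^j\|_{L^1}$ at each time. By (ii), the function $g:=\|c^i\rho^i-c^j\rho^j\|_{L^1}$ therefore satisfies
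\[
g(t)\leq(\bar c+1)\int_0^tg(s)\,ds+\|e^{t\Delta}(c_0^i-c_0^j)\|_{L^1(B)} .
\]
By Gronwall's inequality, $\rho^j$ converges in $C_tL^1_x$, and then $c^j$ converges locally uniformly. The $p^j$ are bounded in $L^\infty\cap L^2_tH^1_x$, so we may pass to the limit. The same inequality gives uniqueness.

It remains to identify the patch. Monotonicity of $\rho$ gives $w(1-\rho)=0$. In $\Omega_0$ we have $\Delta w=-\eta<0$, so $w>0$ there. Finally, for each $s\leq t$, \eqref{eq:main} gives $\rho(\cdot,s)=\eta(\cdot,s)$ a.e.\ on $\{w(\cdot,t)=0\}$. Hence $\rho(\cdot,t)=0$ a.e.\ on this set, by Gronwall's inequality.
\end{proof}

Since $W\geq0$ and $|\Delta W|\leq1+\bar c$, Harnack's inequality gives
\begin{equation}\label{eq:harnack}
W(y,t)\leq C\bigl(W(x,t)+|x-y|^2\bigr)\qquad\text{for all }x,y\in\R^d .
\end{equation}
In particular, if $W(0,\cdot)$ is bounded, then $W(\cdot,t)$ converges locally uniformly to a function $W_\infty$. In that case the average of $c$ over $[t,2t]$ is at most $W_\infty/t$, so averaging \eqref{eq:main} yields
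\begin{equation}\label{eq:Winfty}
\Delta W_\infty=\chi_{\Omega_\infty}-\rho_0-c_0 .
\end{equation}

Fix a smooth radial probability density $\phi$ supported in $\Omega_0\cap B_1$, and write $\hat f:=f*\phi$ for convolution in space. There is a constant $C_0$ such that, for $\ell\geq1$,
\begin{equation}\label{eq:nearzero}
\hat w(x,t)+\hat\eta(x,t)\leq C_0\ell^{d+2}\qquad\text{if $w(y,t)=0$ for some }y\in\overline{B_\ell(x)} .
\end{equation}
Indeed, $\Delta w\leq1$ and $w(y,t)=0$ give $\int_{B_{2\ell}(y)}w\leq C\ell^{d+2}$, and $\hat\eta\leq1-w*\Delta\phi$ by \eqref{eq:main}. Also, $N=\eta$ in $\Omega_0$ and $\Delta W$ is bounded, so
\begin{equation}\label{eq:origin}
W(0,t)\leq\hat W(0,t)+C=\hat w(0,t)+\hat\eta(0,t)+C .
\end{equation}

The next lemma says that the nutrient does not penetrate far into the tumor.

\begin{lem}[Screening]\label{lem:screen}
Let $\ell\geq1$ and $\tau\geq0$, and suppose that $B_\ell(x)\subset\Omega_s$ for all $s>\tau$. Put $c^\sharp(y,s):=(c(y,s)-\bar ce^{-(s-\tau)})_+$. Then, for $y\in B_1(x)$ and $t\geq\tau$,
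\[
c^\sharp(y,t)\leq C_d\,\bar c\,e^{-\ell/\sqrt d},\qquad
\int_\tau^tc^\sharp(y,s)\,ds\leq C_d\,e^{-\ell/\sqrt d}\sup_{B_\ell(x)}N(\cdot,t).
\]
\end{lem}

\begin{proof}
In $B_\ell(x)\times(\tau,\infty)$ the function $c^\sharp$ is a subsolution of $\partial_s-\Delta+1$, and it vanishes at $s=\tau$. Hence $v:=\int_\tau^tc^\sharp\,ds$ satisfies $\Delta v\geq v$ in $B_\ell(x)$, and $v\leq N(\cdot,t)$. Compare $c^\sharp$ and $v$ with multiples of $\psi(y):=2e^{-\ell/\sqrt d}\sum_i\cosh(y_i-x_i)$, which satisfies $\Delta\psi=\psi$, and $\psi\geq1$ on $\partial B_\ell(x)$.
\end{proof}

\begin{lem}[Quadrupole moment of a Laplacian]\label{lem:quad}
Let $0<r<R$. Suppose that $|\Delta U|\leq2$ in $B_{2R}$, and that $|U|\leq Ms^2$ in $B_{2s}$ for $s\in\{r,R\}$. Then $\bigl|\int_{B_R\setminus B_r}\Gamma\,\Delta U\bigr|\leq C_d(M+1)$.
\end{lem}

\begin{proof}
Let $\zeta$ be a standard cutoff, equal to $1$ on $B_R\setminus B_r$ and supported in $B_{2R}\setminus B_{r/2}$. The integral differs by at most $C_d$ from $\int\zeta\Gamma\Delta U=\int U\Delta(\zeta\Gamma)$. Since $\Gamma$ is harmonic away from the origin, $\Delta(\zeta\Gamma)$ is supported where $|x|\simeq r$ or $|x|\simeq R$, and it is bounded by $C_d|x|^{-d-2}$.
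\end{proof}

\section{Pressure estimates below saturation}\label{sec:pressure}

From here until the end of Section~\ref{sec:shape} we assume \eqref{A1}, \eqref{A2} and \eqref{Sub}.

\begin{lem}[Bounded increments]\label{lem:incr}
For all $x\in\R^d$ and $0\leq s\leq t$,
\[
w(x,t)-w(x,s)\leq C(1+t-s).
\]
In particular, $W(\cdot,t)\leq C(1+t)$.
\end{lem}

\begin{proof}
Fix $t>0$, put $\lambda:=1-\bar c$, and write $[f](x):=\int_0^te^{-\lambda(t-s)}f(x,s)\,ds$. For $x\in\Omega_t$ let $T(x):=\inf\{s:x\in\Omega_s\}$ and $E:=e^{-\lambda(t-T)}$. We have $[p]=w(\cdot,t)-\lambda[w]$ and $[c]=N(\cdot,t)-\lambda[N]$. Thus \eqref{eq:main} gives, a.e.\ in $\Omega_t$,
\[
\Delta[p]=E-e^{-\lambda t}\rho_0-[c\rho],\qquad
\Delta[c]=c(\cdot,t)-e^{-\lambda t}c_0-\lambda[c]+[c\rho].
\]
Split the integral $[c]$ at the time $T(x)$, and use $c\leq\bar c$ before that time. This gives $e^{-\lambda t}c_0+\lambda[c]\leq\bar cE+\lambda[c\rho]$, and hence $\Delta[c]\geq\bar c\,([c\rho]-E)$. Therefore
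\[
\Delta\bigl([p]+[c]/\bar c\bigr)\geq-e^{-\lambda t}\rho_0\qquad\text{in }\Omega_t .
\]
On $\partial\Omega_t$ we have $[p]=0$ and $[c]/\bar c\leq1/\lambda$. The Green potential of $\rho_0$ in the ball $B_{R_0e^t}\supset\Omega_t$ is at most $C(1+t)$. By the maximum principle,
\[
[p]\leq\lambda^{-1}+C(1+t)e^{-\lambda t}\leq C .
\]
Since $w(\cdot,t)-w(\cdot,s)\leq e^\lambda[p]$ when $0\leq t-s\leq1$, the lemma follows.
\end{proof}

Next we show that little nutrient is consumed at a point after $\hat w$ has become large there.

\begin{lem}[Weighted consumption]\label{lem:work}
For $x\in\R^d$ and $t>0$, let $L:=\bigl(\log(3+W(x,t))\bigr)^{d+2}$. Then
\[
\hat\eta(x,t)\leq CL,\qquad\int_0^t\hat w(x,s)\,\partial_s\hat\eta(x,s)\,ds\leq CL^2 .
\]
\end{lem}

\begin{proof}
Put $M:=3+W(x,t)$ and $\ell:=3\sqrt d\log M$. Let $\tau$ be the last time in $[0,t]$ at which $w$ vanishes somewhere in $\overline{B_\ell(x)}$. It exists because $w$ is continuous and $w(\cdot,0)=0$. By \eqref{eq:nearzero}, $\hat w(x,\tau)+\hat\eta(x,\tau)\leq CL$. By monotonicity, the interval $[0,\tau]$ contributes at most $CL^2$ to the integral.

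Suppose that $\tau<t$. By \eqref{eq:harnack}, $W(\cdot,t)\leq CM$ in $B_\ell(x)$. Lemma~\ref{lem:screen} then shows that, for $s\in(\tau,t)$,
\[
\partial_s\hat\eta(x,s)\leq e^{-(s-\tau)}+k(s),\qquad\text{where }k\geq0\text{ and }\int_\tau^tk\,ds\leq CM^{-2}.
\]
This gives the bound on $\hat\eta$. For such $s$ we have $\hat w(x,s)\leq CM$, and also $\hat w(x,s)\leq CL+C(1+s-\tau)$ by Lemma~\ref{lem:incr}. Using the first bound against $k$ and the second against the exponential, we see that $[\tau,t]$ contributes at most $CL$.
\end{proof}

Inserting the bound on $\hat\eta$ in \eqref{eq:origin} and absorbing the logarithm, we obtain
\begin{equation}\label{eq:Wbyw}
W(0,t)\leq2\hat w(0,t)+C .
\end{equation}
Now define
\[
u:=(\hat w-C_0)_+ .
\]
By \eqref{eq:nearzero} with $\ell=1$, if $u(x,t)>0$ then $B_1(x)\subset\Omega_t$. The following is the central estimate of the paper.

\begin{prop}[Almost subharmonicity]\label{prop:subharmonic}
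Let $t>0$, $B=B_r(x_0)$, and $L:=\bigl(\log(3+\sup_BW(\cdot,t))\bigr)^{d+2}$. There is a locally Lipschitz subharmonic function $h$ in $B$ such that
\begin{equation}\label{eq:h}
0\leq h\leq u(\cdot,t),\qquad\fint_B\bigl(u(\cdot,t)-h\bigr)\leq CrL .
\end{equation}
In particular $h=0$ in $B\setminus\Omega_t$. Moreover, if $r\geq2$, then
\begin{equation}\label{eq:meanvalue}
\hat w(x_0,t)\leq C\fint_Bu(\cdot,t)+CrL .
\end{equation}
\end{prop}

\begin{proof}
For $s\in[0,t]$ let $f_s:=\hat\eta(\cdot,s)+\hat\rho_0-1$, and let $z_s$ maximize
\[
J_s(z):=\int_B\Bigl(f_sz-\tfrac12|\nabla z|^2\Bigr)\qquad\text{over }z\in H^1_0(B),\ z\geq0 .
\]
This is an obstacle problem with a smooth source. Thus $z_s\in C^1(\overline B)$, we have $-\Delta z_s\geq f_s$ with equality in $\{z_s>0\}$, and $J_s(z_s)=\frac12\int_B|\nabla z_s|^2$. Since $f_0\leq0$, we have $z_0=0$. By \eqref{eq:main},
\begin{equation}\label{eq:hatw}
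-\Delta\hat w(\cdot,s)=f_s+1-\hat\rho(\cdot,s)\geq f_s ,
\end{equation}
so the maximum principle in $\{z_s>0\}$ gives $z_s\leq\hat w(\cdot,s)$. For $s<s'$ it follows that
\[
J_{s'}(z_{s'})-J_s(z_s)\leq J_{s'}(z_{s'})-J_s(z_{s'})\leq\int_B\hat w(\cdot,s')\bigl(\hat\eta(\cdot,s')-\hat\eta(\cdot,s)\bigr).
\]
Sum over a partition of $[0,t]$ and let its mesh tend to zero. By Lemma~\ref{lem:work},
\[
\frac12\int_B|\nabla z_t|^2\leq\int_B\int_0^t\hat w\,\partial_s\hat\eta\,ds\,dx\leq C|B|L^2 ,
\]
and Poincar\'e's inequality gives $\fint_Bz_t\leq CrL$.

Set $h:=(\hat w(\cdot,t)-z_t-C_0)_+$. Then $u-z_t\leq h\leq u$, which proves \eqref{eq:h}. On the open set $\{h>0\}$ we have $u>0$, hence $\hat\rho(\cdot,t)=1$. There \eqref{eq:hatw} gives $\Delta h=-f_t-\Delta z_t\geq0$. Being continuous and nonnegative, $h$ is subharmonic in $B$.

For the last assertion let $a(s):=\fint_{B_s(x_0)}u(\cdot,t)$. The averages of a subharmonic function increase with the radius. So \eqref{eq:h}, applied in $B_s(x_0)$, gives $a(s')\leq a(s)+CsL$ for $s/2\leq s'\leq s\leq r$. Summing a geometric series, we get $a(2)\leq a(r)+CrL$. Finally, $\hat w(x_0,t)\leq C\int_{B_1(x_0)}w\leq C\int_{B_2(x_0)}\hat w\leq C(a(2)+1)$.
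\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Let $t\geq0$. Outside $\overline{\Omega_t}$ we have $\eta(\cdot,t+1)\leq\bar c$, and $w(\cdot,t+1)\leq C$ by Lemma~\ref{lem:incr}. In particular $\Delta w(\cdot,t+1)\geq1-\bar c$ in $\Omega_{t+1}\setminus\overline{\Omega_t}$. If $x\in\Omega_{t+1}$ and $B_r(x)\cap\overline{\Omega_t}=\emptyset$, the maximum principle for $w-\frac{1-\bar c}{2d}|\cdot-x|^2$ in $B_r(x)\cap\Omega_{t+1}$ gives $\frac{1-\bar c}{2d}r^2\leq C$. Hence $\Omega_{t+1}\subset\Omega_t+B_C$, which proves the first assertion.

Now let $t\geq2$. Since $W\leq Ct$, we may use $L=C(\log t)^{d+2}$ in Proposition~\ref{prop:subharmonic} for every ball. Test the equation for $W$ against $\phi_s:=s^{-d}\phi((\cdot-x)/s)$ to get
\[
\int(1-\rho(\cdot,t))\phi_s\geq1-\bar c-Cs^{-d}-Cts^{-2}.
\]
Thus, for $s:=K\sqrt t$ with $K$ a large constant, there is $\delta\in(0,1)$ independent of $t$ such that
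\begin{equation}\label{eq:holes}
|B_s(x)\setminus\Omega_t|\geq\delta|B_s|\qquad\text{for every }x\in\R^d .
\end{equation}
Let $S:=\sup_x\fint_{B_s(x)}u(\cdot,t)$, which is finite. Given $x$ and an integer $n\geq2$, let $h$ be the function from Proposition~\ref{prop:subharmonic} in $B_{2ns}(x)$. By \eqref{eq:holes} and the mean value inequality, $\sup_{B_{js}(x)}h\leq(1-\delta)\sup_{B_{(j+1)s}(x)}h$ for $1\leq j<n$. Hence
\[
\sup_{B_s(x)}h\leq(1-\delta)^{n-1}\,2^d\fint_{B_{2ns}(x)}h\leq C_d(1-\delta)^{n-1}S .
\]
Fix $n$ so that the right side is at most $S/2$. Then \eqref{eq:h} gives $S\leq S/2+CsL$. By \eqref{eq:meanvalue},
\begin{equation}\label{eq:global}
\sup_{\R^d}\hat w(\cdot,t)\leq C\sqrt t\,(\log t)^{d+2}.
\end{equation}
Since $\int_{B_1(x)}w\leq\int_{B_2(x)}\hat w$, the proof is complete.
\end{proof}

\section{The quadrupole balance}\label{sec:balance}

Define the inner scale $R_*(t):=(1+W(0,2t))^{1/2}$. By \eqref{eq:Wbyw} and \eqref{eq:global},
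\begin{equation}\label{eq:Rstar}
R_*(t)^2\leq C\sqrt t\,(\log t)^{d+2}\qquad\text{for }t\geq2 .
\end{equation}

\begin{prop}[Balance between the inner and the diffusive scale]\label{prop:balance}
Let $t\geq2$, let $R_*(t)\leq r<R\leq\sqrt t$, and put $D:=B_R\setminus B_r$. Then
\[
\min\Bigl\{\int_{D\cap\Omega_t}\Gamma_+,\ \int_{D\setminus\Omega_t}\Gamma_-\Bigr\}\geq\int_Dc_0\Gamma-C .
\]
\end{prop}

\begin{proof}
Let $I$ be $[t/2,t]$ or $[t,2t]$, and denote time averages over $I$ by a subscript. Then $\Delta W_I=\rho_I-\rho_0+c_I-c_0$. By \eqref{eq:harnack},
\[
0\leq W_I\leq W(\cdot,2t)\leq C(r^2+|x|^2),\qquad0\leq c_I\leq\frac2t\,W(\cdot,2t).
\]
Lemma~\ref{lem:quad} gives $|\int_D\Gamma\Delta W_I|\leq C$. Moreover $\int_D|\Gamma|c_I\leq CR^2/t\leq C$, and $\int_D|\Gamma|\rho_0\leq C$ because $r\geq1$. Therefore
\[
\int_D\rho_I\Gamma\geq\int_Dc_0\Gamma-C .
\]
For $I=[t/2,t]$ we have $\rho_I\leq\chi_{\Omega_t}$, so the left side is at most $\int_{D\cap\Omega_t}\Gamma_+$. For $I=[t,2t]$ we have $\rho_I\geq\chi_{\Omega_t}$. Since $\int_D\Gamma=0$, the left side then equals $\int_D(1-\rho_I)(-\Gamma)\leq\int_{D\setminus\Omega_t}\Gamma_-$.
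\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
By \eqref{Q}, there is $K\geq2$ such that the lower bound in Proposition~\ref{prop:balance} is at least $1$ when $r=R/K$. On this annulus $|\Gamma|\leq C(K/R)^d$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:density}
\delta\leq\frac{|\Omega_t\cap B_R|}{|B_R|}\leq1-\delta\qquad\text{whenever }KR_*(t)\leq R\leq\sqrt t .
\end{equation}
The theorem now follows from \eqref{eq:Rstar}.
\end{proof}

\begin{rem}
The anisotropy may even vanish at infinity. Let $\theta\in(0,1)$, let $\e>0$ be small, and take
\[
c_0=\theta+\frac{\e\,x_1x_2}{(1+|x|^2)\log\log(10+|x|^2)} .
\]
For $\frac14<\beta<\beta'\leq\frac12$, the integral of $c_0\Gamma$ over $\{t^\beta<|x|<t^{\beta'}\}$ tends to infinity with $t$. So Proposition~\ref{prop:balance} gives $\rin(t)\leq t^{1/4+o(1)}$ for every initial patch.
\end{rem}

\section{Permanent gaps}\label{sec:gaps}

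For a relatively open set $E\subset\Sph$, let $\lambda_1(E)$ be its first Dirichlet eigenvalue. Define $\alpha(E)\in[0,\infty]$ and $m(E)\in[0,1]$ by
\[
\alpha(E)\bigl(\alpha(E)+d-2\bigr)=\lambda_1(E),\qquad m(E):=\int_{\Sph\setminus E}\Gamma_- ,
\]
with $\alpha(\emptyset)=\infty$. The quadrupole balance controls $m$, while the decay of subharmonic functions is governed by $\alpha$. We first relate the two.

\begin{lem}\label{lem:eigen}
There is an increasing affine function $F_d$ with $F_d(1)>1$ such that $\alpha(E)\geq F_d(m(E))$ for every $E$. One may take $F_2(m)=\frac54m$.
\end{lem}

\begin{proof}
We claim that there is $\e\in(0,1)$ such that $m(E)\geq1-\e$ implies $\alpha(E)\geq\frac32$. Otherwise there are sets $E_j$ with $m(E_j)\to1$ and functions $f_j\in H^1_0(E_j)$ with $\int f_j^2=1$ and $\int|\nabla f_j|^2\leq\frac32(d-\frac12)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $f$, which vanishes a.e.\ on $\{x_1x_2<0\}$. Hence $f$ has zero trace on the boundary of each of the two components of $\Sph\cap\{x_1x_2>0\}$. On these components the first eigenfunction is $x_1x_2$, with eigenvalue $2d>\frac32(d-\frac12)$. This is a contradiction. We may therefore take $F_d(m):=\frac32\bigl(1-(1-m)/\e\bigr)$.

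Now let $d=2$, so that $\Gamma=\frac12\sin2\vartheta$ on the circle. We may assume that $E$ is neither empty nor the whole circle. If $\omega$ is the length of the longest arc in $E$, then $\alpha(E)=\pi/\omega$, so we must show that $m\omega\leq4\pi/5$. For the weight $\Gamma_-$, every arc of length $\pi$ has mass $\frac12$, and every arc of length $y\leq\pi/2$ has mass at most $\frac12\sin y$. There are four cases.
\begin{itemize}
\item If $\omega\leq4\pi/5$, use $m\leq1$.
\item If $4\pi/5<\omega\leq\pi$, then $m\leq\frac12(1+\sin\frac\pi5)<\frac45$.
\item If $\pi<\omega\leq8\pi/5$, then $m\leq\frac12$.
\item If $\omega=2\pi-y$ with $0\leq y<2\pi/5$, then $m\omega\leq\frac12(2\pi-y)\sin y$. This function increases on $[0,2\pi/5]$, so it is at most $4\pi/5$.\qedhere
\end{itemize}
\end{proof}

We define $q_d$ by $F_d(q_d)=1$. The next lemma is a form of Carleman's classical estimate. We recall its proof, which is the one-phase computation behind the monotonicity formula of \cite{ACF84}.

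\begin{lem}[Decay of subharmonic functions]\label{lem:carleman}
Let $h\geq0$ be locally Lipschitz and subharmonic in $B_R$, and let $0<r\leq R/4$. Suppose that $|\{h=0\}\cap B_r|\geq\delta|B_r|$. Let $a$ be a bounded measurable function with $a(s)\leq\alpha(\{\xi\in\Sph:h(s\xi)>0\})$ for $r<s<R/4$. Then
\[
\fint_{B_r}h\leq C(d,\delta)\exp\Bigl(-\int_r^{R/4}a(s)\,\frac{ds}s\Bigr)\fint_{B_R}h .
\]
\end{lem}

\begin{proof}
Let $J(s):=\int_{B_s}|\nabla h|^2|x|^{2-d}$. From $\Delta h^2\geq2|\nabla h|^2$ we get $J(R/4)\leq C\sup_{B_{R/2}}h^2\leq C(\fint_{B_R}h)^2$ and, for a.e.\ $s$,
\[
J(s)\leq\int_{\partial B_s}\Bigl(s^{2-d}h\,\partial_rh+\frac{d-2}2s^{1-d}h^2\Bigr).
\]
When $a=a(s)\geq0$, the definition of $\alpha$ gives
\[
sJ'(s)\geq s^{3-d}\int_{\partial B_s}\Bigl((\partial_rh)^2+\frac{a(a+d-2)}{s^2}h^2\Bigr)\geq2aJ(s).
\]
When $a<0$, the inequality $sJ'\geq2aJ$ is trivial. We integrate it from $r$ to $R/4$, and conclude with Poincar\'e's inequality $\fint_{B_r}h^2\leq C(d,\delta)J(r)$.
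\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Let $\mu:=F_d(q)>1$, and fix $\beta$ with $1<\beta<\min\{\mu,2\}$. We will show that $R_*$ is bounded. By \eqref{eq:Rstar}, $W(0,t)=o(t)$. Hence there are arbitrarily large $t$ such that
\begin{equation}\label{eq:doubling}
R_*(t)^2=1+W(0,2t)\leq2\bigl(1+W(0,t)\bigr).
\end{equation}
Fix such a $t$, so large that $r_0:=KR_*(t)\leq\sqrt t$, with $K$ as in \eqref{eq:density}. Let $\Lambda\geq8$ be a constant to be chosen. Put $r_k:=\Lambda^kr_0$, let $n$ be the largest integer with $r_n\leq\sqrt t$, and set
\[
b_k:=r_k^{-\beta}\fint_{B_{r_k}}u(\cdot,t),\qquad0\leq k\leq n .
\]

Let $1\leq k\leq n$, and let $h$ be given by Proposition~\ref{prop:subharmonic} in $B_{r_k}$. By \eqref{eq:harnack}, $W(\cdot,t)\leq Cr_k^2$ in this ball. The error in \eqref{eq:h} is therefore at most $Cr_k^\beta$, with $C$ independent of $t$. Let $m(s):=m(\{\xi\in\Sph:s\xi\in\Omega_t\})$. In polar coordinates, Proposition~\ref{prop:balance} and \eqref{Q} give
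\[
\int_{r_{k-1}}^{r_k/4}m(s)\,\frac{ds}s\geq q\log\frac\Lambda4-C,
\qquad\text{and hence}\qquad
\int_{r_{k-1}}^{r_k/4}F_d(m(s))\,\frac{ds}s\geq\mu\log\Lambda-C .
\]
The function $h$ vanishes outside $\Omega_t$. By \eqref{eq:density} and Lemma~\ref{lem:eigen}, we may apply Lemma~\ref{lem:carleman} with $a(s)=F_d(m(s))$. We obtain
\[
\fint_{B_{r_{k-1}}}u\leq\fint_{B_{r_{k-1}}}h+C\Lambda^dr_k^\beta\leq C_1\Lambda^{-\mu}\fint_{B_{r_k}}u+C\Lambda^dr_k^\beta ,
\]
where $C_1$ does not depend on $\Lambda$, $k$ or $t$. Now fix $\Lambda$ so that $C_1\Lambda^{\beta-\mu}\leq\frac12$. Then $b_{k-1}\leq\frac12b_k+C$.

Since $r_n>\sqrt t/\Lambda$ and $\beta>1$, \eqref{eq:global} gives $b_n\leq C$. Hence $b_0\leq C$. Combining \eqref{eq:doubling}, \eqref{eq:Wbyw}, and \eqref{eq:meanvalue} in $B_{r_0}$, we find
\[
R_*(t)^2\leq C\bigl(1+\hat w(0,t)\bigr)\leq Cr_0^\beta\leq CR_*(t)^\beta .
\]
As $\beta<2$, this bounds $R_*$ along a sequence of times tending to infinity. By monotonicity, $R_*(\infty)<\infty$.

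Now \eqref{eq:harnack} gives $W_\infty\leq C(1+|x|^2)$, which is the second assertion of the theorem. For fixed $R\geq KR_*(\infty)$, we let $t\to\infty$ in \eqref{eq:density} and obtain $|B_R\setminus\Omega_\infty|\geq\delta|B_R|$.
\end{proof}

\section{Limit shapes}\label{sec:shape}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $\beta\in(\frac14,\frac12)$ such that $\rin(t)\geq t^\beta$ for large $t$, and fix $\nu\in(\frac1{2\beta},2)$. Note that $\nu>1$. For large $R$ put $t_R:=2(2R)^{1/\beta}\geq R^2$.

\emph{Step 1: The nutrient freezes in $B_R$ after time $t_R$.} Let $x\in B_R$ and $t\geq t_R$. The ball of radius $\frac12(t/2)^\beta$ about $x$ lies in $\Omega_{t/2}$, so Lemma~\ref{lem:screen} gives $c(x,t)\leq Ct^{-2}$. Thus the limits $N_\infty$ and $\eta_\infty$ of $N$ and $\eta$ are finite, and
\begin{equation}\label{eq:frozen}
0\leq N_\infty-N(\cdot,t_R)=\eta_\infty-\eta(\cdot,t_R)\leq C\qquad\text{in }B_R .
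\end{equation}
By Theorem~\ref{thm:pressure}, \eqref{eq:Rstar}, Lemma~\ref{lem:work} and \eqref{eq:frozen},
\begin{equation}\label{eq:small}
\fint_{B_R}w(\cdot,t_R)+W(0,t_R)+\fint_{B_R}\eta_\infty\leq CR^\nu .
\end{equation}

\emph{Step 2: A global potential.} Write $W_R:=W(\cdot,t_R)$. By Step~1,
\[
\Delta W_R=1-\rho_0-c_0+O(R^{-4})\qquad\text{in }B_R .
\]
Hence $W_{2R}-W_R=H_R+O(R^{-2})$ in $B_R$, with $H_R$ harmonic. We have $H_R\geq-C$ by monotonicity, and $H_R(0)\leq CR^\nu$ by \eqref{eq:small}. Let $l_R$ be the first-order Taylor polynomial of $H_R$ at the origin. By Harnack's inequality and interior estimates,
\[
|l_R(x)|\leq CR^{\nu-1}(R+|x|)\quad\text{in }\R^d,\qquad|H_R-l_R|\leq CR^{\nu-2}|x|^2\quad\text{in }B_{R/2}.
\]
Fix a large $k_0$. Since $1<\nu<2$, the functions $W_{2^k}-\sum_{k_0\leq j<k}l_{2^j}$ converge locally uniformly to a function $U$ with
\begin{equation}\label{eq:U}
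\Delta U=1-\rho_0-c_0\quad\text{in }\R^d,\qquad|U-W_R|\leq CR^\nu\quad\text{in }B_{R/2}\text{ for }R=2^k,\ k\geq k_0 .
\end{equation}
By \eqref{eq:harnack} and \eqref{eq:small}, it follows that
\begin{equation}\label{eq:Ugrowth}
-C(1+|x|)^\nu\leq U(x)\leq C(1+|x|)^2 .
\end{equation}
Lemma~\ref{lem:quad}, applied to $U$ with $r=1$, now proves (i).

\emph{Step 3: The rescaled limit.} Let $c_0\equiv\theta$. By \eqref{eq:U}, \eqref{eq:Ugrowth} and Liouville's theorem, $U=P+O(1+|x|)$, where $P\geq0$ is a quadratic form with $\Delta P=1-\theta$. From \eqref{eq:frozen}, \eqref{eq:small} and \eqref{eq:U} we get
\begin{equation}\label{eq:NP}
\fint_{B_R}|N_\infty-P|\leq CR^\nu\qquad\text{for large }R .
\end{equation}

Let $\rho^\e(x,t):=\rho(x/\e,t/\e^2)$, and let $f^\e(x,t):=\e^2f(x/\e,t/\e^2)$ for $f=w,N,W,N_\infty,\eta_\infty$. For fixed $t$, the functions $W^\e(\cdot,t)$ and their Laplacians are uniformly bounded, while $w^\e(\cdot,t)\to0$ in $L^1_{\rm loc}$ by Theorem~\ref{thm:pressure}. Also $0\leq\partial_tN^\e\leq\theta$. Thus every sequence $\e\to0$ has a subsequence along which $N^\e\to N^0$ in $L^1_{\rm loc}(\R^d\times[0,\infty))$ and $\rho^\e\to\rho^*$ weakly-$*$ in $L^\infty$.

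By \eqref{eq:NP}, the nonnegative functions $v^\e:=N_\infty^\e-N^\e$ converge in $L^1_{\rm loc}$ to $v:=P-N^0$. The last identity of \eqref{eq:main} becomes $\Delta N^0=\rho^*+\partial_tN^0-\theta$ in the limit. Therefore
\[
\Delta v-\partial_tv=1-\rho^*,\qquad v\geq0,\qquad|v-P|\leq\theta t .
\]
In particular $v\in W^{2,1}_{s,\rm loc}$ for all $s<\infty$, and so $\rho^*=1$ a.e.\ on $\{v=0\}$. On the other hand, $\rho\,(N_\infty-N)\leq\eta_\infty$ because $\rho$ is nondecreasing in time. By \eqref{eq:small}, $\rho^\e v^\e\leq\eta^\e_\infty\to0$ in $L^1_{\rm loc}$, whence $\rho^*v=0$. We have shown that
\[
\rho^*=\chi_{\{v=0\}},\qquad\Delta v-\partial_tv=\chi_{\{v>0\}} .
\]

By Lemma~\ref{lem:ham}, in coordinates that diagonalize $P$ we have $\rho^*(\cdot,t)=\chi_{\sqrt tE_b}$, where $b$ satisfies \eqref{eq:ham} and depends only on $P$. So the whole family $\rho^\e$ converges. The limit is a characteristic function and $0\leq\rho^\e\leq1$, so the convergence is strong in $L^1_{\rm loc}$. Finally, $\rho^\e(\cdot,1)$ lies between the time averages of $\rho^\e$ over $[1-\sigma,1]$ and over $[1,1+\sigma]$. Letting $\e\to0$ and then $\sigma\to0$ proves (ii).
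\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The functions $f\in W^{2,\infty}$ with $\int_{B_R\setminus B_1}f\Gamma=o(\log R)$ form a closed linear subspace. It is proper, by \eqref{eq:example}, so its complement is open and dense. For $c_0$ in the complement, \eqref{eq:bulky} fails by Theorem~\ref{thm:shape}(i). Since $\diam\Omega_t\geq C^{-1}\sqrt t$ by \eqref{eq:volume}, the corollary follows.
\end{proof}

\begin{rem}\label{rem:radial}
Let $c_0<1$ be constant and let $\Omega_0$ be a ball centered at the origin. By uniqueness, $\Omega_t$ is radially symmetric. If it had a component $D$ disjoint from $\Omega_0$, then integrating \eqref{eq:main} over $D$ would give $\int_D\rho=\int_D\eta$ at all times up to $t$, and Gronwall's inequality would give $|D|=0$. So $\Omega_t$ is a ball. By \eqref{eq:volume}, $\Omega_\infty=\R^d$ and \eqref{eq:bulky} holds. Theorem~\ref{thm:shape} shows that the radius is asymptotic to $\sqrt{t/b_1}$, where $b_1=\dots=b_d$ is determined by \eqref{eq:ham}.
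\end{rem}

\section{The threshold for complete invasion}\label{sec:threshold}

In this section \eqref{Sub} is not assumed.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Suppose that some point $y$ satisfies $w(y,t)=0$ for all $t$. By \eqref{eq:nearzero} and \eqref{eq:origin}, $W(0,\cdot)$ is bounded. Since $c_0\geq1$, \eqref{eq:Winfty} shows that $W_\infty$ is superharmonic. For each $t$, Lemma~\ref{lem:basic}(i)--(ii) gives $\liminf_{|x|\to\infty}N(x,t)\geq t$. Hence $W_\infty(x)\to\infty$ as $|x|\to\infty$, which contradicts the minimum principle.
\end{proof}

For part (ii) we place nutrient above saturation along a sparse network. The tumor will travel along the network much faster than the nutrient diffuses, and will enclose regions that contain too little nutrient to be filled.

\begin{lem}[Fast propagation]\label{lem:fast}
Let $c_0\leq\Theta$, where $\Theta>1$. There are $\sigma\in(0,\frac12)$, $\tau\geq1$ and $\e>0$, depending only on $d$ and $\Theta$, with the following property. If $c_0=\Theta$ in $B_h(x)$, $B_h(x)\subset\Omega_t$ and $t+\tau\leq\e h^2$, then $B_{(1+\sigma)h}(x)\subset\Omega_{t+\tau}$.
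\end{lem}

\begin{proof}
Let $f:=\frac12(\Theta-1)$ in $B_{1-\sigma}$ and $f:=-(1+\Theta)$ elsewhere, with $\sigma$ so small that $\int_{B_{1+2\sigma}}f>0$. Let $\psi$ solve $-\Delta\psi=f$ in $B_{1+2\sigma}$ with zero boundary values. The integral of $f$ over each smaller concentric ball is also positive, so $\psi$ is strictly decreasing in the radius. Thus $\psi\geq\kappa>0$ in $B_{1+\sigma}$.

Since $h\geq\e^{-1/2}$, Lemma~\ref{lem:screen} gives $c(\cdot,t+\tau)\leq\frac12(\Theta-1)$ in $B_{(1-\sigma)h}(x)$, if $\tau$ is large and $\e$ is small. Then \eqref{eq:main} gives $-\Delta W(\cdot,t+\tau)\geq f((\cdot-x)/h)$. By comparison, $W(\cdot,t+\tau)\geq\kappa h^2$ in $B_{(1+\sigma)h}(x)$. As $N(\cdot,t+\tau)\leq\Theta\e h^2$, we conclude that $w=W-N>0$ there, provided $\e<\kappa/\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Define
\[
\mathcal N:=\{se_1:s\geq1\}\cup\bigcup_{k\geq1}\partial B_{k^4},\qquad\mathcal T:=\bigcup_{x\in\mathcal N}B_{\sqrt{|x|}}(x).
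\]
Let $c_0$ be smooth with bounded derivatives and values in $[\theta,\Theta]$, equal to $\Theta$ in $\mathcal T$ and to $\theta$ outside $\mathcal T+B_2$. Then $f:=c_0-\theta+\rho_0$ is nonnegative and bounded, and
\begin{equation}\label{eq:sparse}
\int_{B_R}f\leq CR^{d-1/4}\qquad\text{for }R\geq1 .
\end{equation}
We take $B:=B_{2R_1}$, with $R_1=R_1(d,\Theta)\geq1$ to be chosen.

\emph{Step 1: The network is invaded quickly.} We claim that
\begin{equation}\label{eq:network}
B_{\sqrt{|x|}}(x)\subset\Omega_{C\sqrt{|x|}}\qquad\text{for all }x\in\mathcal N .
\end{equation}
This is clear if $|x|\leq R_1$. Otherwise, join $R_1e_1$ to $x$ within $\mathcal N$, first along the ray up to $|x|e_1$ and then, if necessary, along a great circle. Choose points $x_0=R_1e_1,x_1,\dots,x_n=x$ on this path, so that the arclength from $x_j$ to $x_{j+1}$ is $\sigma h_j/2$, where $h_j:=\sqrt{|x_j|}$. The last step may be shorter.

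Along the ray, $h_j$ increases by at least $\sigma/6$ at each full step, and the circular part takes at most $2\pi\sqrt{|x|}/\sigma+2$ steps. Hence $j+1\leq C_2h_j$ for all $j$, with $C_2=C_2(\sigma)$. Choose $R_1$ so that $C_2\tau\leq\e\sqrt{R_1}$. Then $(j+1)\tau\leq\e h_j^2$. Moreover $B_{h_{j+1}}(x_{j+1})\subset B_{(1+\sigma)h_j}(x_j)$. Lemma~\ref{lem:fast} and induction give $B_{h_j}(x_j)\subset\Omega_{j\tau}$, which proves \eqref{eq:network}.

\emph{Step 2: The nutrient is trapped.} We claim that
\begin{equation}\label{eq:trapped}
N(x,t)\leq C(1+|x|)^{3/2}\qquad\text{for all $x$ and $t$}.
\end{equation}
Fix $t$, and let $M_k:=\max_{\partial B_{k^4}}N(\cdot,t)\leq\Theta t$. Since $\Delta N\geq-\Theta$, the maximum principle gives, for $k\geq2$,
\begin{equation}\label{eq:shell}
N(\cdot,t)\leq\max\{M_{k-1},M_{k+1}\}+Ck^6\qquad\text{in }B_{(k+1)^4}\setminus B_{(k-1)^4} .
\end{equation}
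For $x\in\partial B_{k^4}$, the ball $B_{k^2}(x)$ lies in this shell, and by \eqref{eq:network} it lies in $\Omega_{Ck^2}$. Lemma~\ref{lem:screen} yields
\[
M_k\leq Ck^2+Ce^{-k^2/\sqrt d}\bigl(\max\{M_{k-1},M_{k+1}\}+k^6\bigr).
\]
So there is $k_0\geq2$, independent of $t$, such that $M_k\leq Ck^2+\frac14\max\{M_{k-1},M_{k+1}\}$ for $k\geq k_0$. Also $N(\cdot,t)\leq M_{k_0}+C$ in $B_{k_0^4}$, by the maximum principle. The finite number $S:=\sup_{k\geq k_0}M_k/k^2$ therefore satisfies $S\leq C+\frac9{16}S$. Thus $S\leq C$, and \eqref{eq:shell} gives \eqref{eq:trapped}.

\emph{Step 3: Conclusion.} There is a function $\Phi$ with $\Delta\Phi=f$ and $\Phi=o(|x|^2)$ at infinity. Indeed, with $G$ the fundamental solution of $\Delta$, take
\[
\Phi(x):=\int\Bigl(G(x-y)-\chi_{\{|y|>1\}}\bigl(G(-y)+x\cdot\nabla G(-y)\bigr)\Bigr)f(y)\,dy .
\]
Let $|x|=R\geq2$. By \eqref{eq:sparse}, the region $|y|>2R$ contributes $O(R^{7/4})$. In $B_{2R}$, the subtracted terms contribute $O(R^{7/4}\log R)$, and the term $G(x-y)$ contributes $O(R^{2-1/(2d)}\log R)$ because $f$ is bounded.

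Let $0<\kappa\leq(1-\theta)/(2d)$, and put $Z:=W(\cdot,t)+\Phi-\kappa|x|^2$. In the bounded set $\Omega_t$ we have $\Delta Z=1+c-\theta-2d\kappa\geq0$. Outside $\Omega_t$ we have $W=N$, so \eqref{eq:trapped} gives $Z\leq C_\kappa$ there, uniformly in $t$. Hence $Z\leq C_\kappa$ everywhere. Since $\kappa$ is arbitrarily small, $W_\infty$ is finite and $W_\infty=o(|x|^2)$. By \eqref{eq:Winfty},
\[
\chi_{\Omega_\infty}(Rx)-\theta=\Delta_x\bigl(R^{-2}(W_\infty+\Phi)(Rx)\bigr).
\]
As $R\to\infty$ this tends to zero in distributions, and hence weakly-$*$ in $L^\infty$. Testing against $\chi_D$ completes the proof.
\end{proof}

\appendix

\section{Self-similar solutions of the parabolic obstacle problem}\label{app}

The functions $V$ below are time integrals of Ham's ellipsoidal solutions \cite{Ham59}. We need to know that they realize every admissible quadratic initial datum.

\begin{lem}\label{lem:ham}
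Let $P=\sum_iP_ix_i^2$ with $P_i\geq0$ and $\Delta P=1-\theta$, where $\theta\in(0,1)$. There is exactly one continuous $v\geq0$ on $\R^d\times[0,\infty)$ such that
\[
\Delta v-\partial_tv=\chi_{\{v>0\}},\qquad|v-P|\leq\theta t .
\]
It satisfies $\{v(\cdot,t)=0\}=\sqrt t\,E_b$ for all $t>0$, for some $b\neq0$ obeying \eqref{eq:ham}.
\end{lem}

\begin{proof}
If $v$ and $\tilde v$ are two solutions, then $(v-\tilde v)_+$ is subcaloric and at most $2\theta t$. By the maximum principle it vanishes, which proves uniqueness.

For $b\in[0,\infty)^d\setminus\{0\}$, set
\[
g(s):=\frac{e^{-s/4}}4\prod_i(1+b_is)^{-1/2},\qquad Q(x,s):=\sum_i\frac{b_ix_i^2}{1+b_is},
\]
and
\[
V(x,t):=\int_0^\infty g(s)\bigl(Q(x,s)-t\bigr)_+\,ds .
\]
Direct computation gives $|\nabla Q|^2=-4\partial_sQ$ and $g\,(1+\Delta Q)=-4g'$. For $t>0$, the function $V(\cdot,t)$ vanishes exactly on $\sqrt tE_b$. Outside this set there is a unique $\xi=\xi(x,t)>0$ with $Q(x,\xi)=t$, and $\nabla\xi\cdot\nabla Q(x,\xi)=4$. Extended by zero, $\xi$ is locally Lipschitz for $t>0$. So are $\nabla V=\int_0^\xi g\nabla Q\,ds$ and $\partial_tV=-\int_0^\xi g\,ds$. In $\{V>0\}$ we find
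\[
\Delta V-\partial_tV=\int_0^\xi g\,(1+\Delta Q)\,ds+4g(\xi)=4g(0)=1 .
\]
Moreover $|V(x,t)-V(x,0)|\leq t\int_0^\infty g$, and
\[
V(x,0)=\sum_ix_i^2\int_0^\infty\frac{b_i\,g(s)}{1+b_is}\,ds,\qquad\Delta V(\cdot,0)=1-\int_0^\infty g\,ds .
\]
It therefore suffices to find $b$ with $V(\cdot,0)=P$; then $\int_0^\infty g=\theta$, which is \eqref{eq:ham}.

Let $I:=\{i:P_i>0\}$, which is nonempty. Take $b_i=0$ for $i\notin I$ and $b_i=e^{y_i}$ for $i\in I$, and define
\[
\Psi(y):=\int_0^\infty\frac{e^{-s/4}}{2s}\Bigl(1-\prod_{i\in I}(1+e^{y_i}s)^{-1/2}\Bigr)ds,
\qquad\text{so that}\qquad\partial_{y_i}\Psi=\int_0^\infty\frac{b_i\,g(s)}{1+b_is}\,ds .
\]
Let $M:=\max\{0,\max_iy_i\}$. Restricting the integral to $e^{-M}<s<1$ shows that $\Psi(y)\geq\frac12M-C$. Since $\sum_iP_i=\frac12(1-\theta)$,
\[
\Psi(y)-\sum_{i\in I}P_iy_i\geq\frac\theta2M+\sum_{i\in I}P_i(M-y_i)-C .
\]
The right side tends to infinity as $|y|\to\infty$. So the left side has a minimum point, and there $\partial_{y_i}\Psi=P_i$ for all $i\in I$, as required.
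\end{proof}

\end{document}
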